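\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BESQ}{\mathtt{BESQ}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct proof for Bertoin's interval partitions]{Diffusions on a space of interval partitions:\\ a direct proof for Bertoin's ${\tt BES}_0(\lowercase{d})$, $\lowercase{d}\in(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winkel showed that the level sets of the drift term of a Bessel process of dimension $d\in(0,1)$ give rise to a diffusion of interval partitions, and that this diffusion is the skewer process of a marked stable L\'evy process. His proof imports the diffusion property from the theory of Forman, Pal, Rizzolo and Winkel. We give a short proof of both statements that does not use that theory. Path continuity comes from Kolmogorov's criterion in $\ell^1$. The Markov property comes from cutting the Bessel path at a discrete sequence of stopping times, and one application of optional stopping then leads to the strong Markov property.
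\end{abstract}

\maketitle

\section{Introduction}

\noindent Our state space consists of the interval partitions of Aldous \cite{Aldous} and Pitman \cite{CSP}.

\begin{definition}\label{def:IP}
Let $G\subset[0,\infty)$ be a compact Lebesgue-null set containing $0$. The set $\beta$ of connected components of $[0,\max G]\setminus G$ is an \emph{interval partition} of \emph{total mass} $\|\beta\|=\max G$. Each $V\in\beta$ is a \emph{block}, and its length $|V|$ is its \emph{mass}. We write $\IH$ for the set of interval partitions and $d_H$ for the Hausdorff distance between the associated sets $G$.
\end{definition}

Fix $d\in(0,1)$ and put $\alpha=1-d$. Bertoin \cite{Ber90a,Ber90b} wrote a Bessel process of dimension $d$, starting from $0$, as
\[
 R=B-\alpha H,
\]
where $B$ is a Brownian motion and $H$ is a continuous process with $dH=dt/2R$ away from the zeros of $R$. Let $T$ be the inverse local time of $(R,H)$ at $(0,0)$, evaluated at $u>0$, and let
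\[
 \lambda^y(t)=\sum_{r\le t\colon H(r)=y}2R(r).
\]
Bertoin proved that the unordered terms of $\lambda^y(T)$ form a measure-valued Markov process in the level $y$. Winkel \cite[Theorem 1.2]{Win} obtained the following result, which retains their order.

\begin{theorem}\label{thm:diffusion}
The interval partitions
\begin{equation}\label{eq:beta}
 \beta^y=\big\{(\lambda^y(t-),\lambda^y(t))\colon t\le T,\ H(t)=y,\ R(t)>0\big\},\qquad y\ge0,
\end{equation}
form a diffusion in $(\IH,d_H)$, that is, a time-homogeneous strong Markov process with continuous paths. The transition kernels are weakly continuous in the initial state, and the diffusion can be started from any element of $\IH$.
\end{theorem}

Forman, Pal, Rizzolo and Winkel \cite{IPPA,IPPB} arrived at interval partitions in another way. They attach to each jump time $s$ of a spectrally positive L\'evy process $X$, the \emph{scaffolding}, a continuous excursion $f_s$ of duration $\Delta X(s)$, called a \emph{spindle}. Write $N=\sum_s\delta_{(s,f_s)}$.

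\begin{definition}\label{def:skewer}
Let $M^y(s)=\sum_{r\le s}f_r(y-X(r-))$. The \emph{skewer} at level $y$ of $(N,X)$ stopped at time $S$ is the set of non-empty intervals $(M^y(s-),M^y(s))$, $s\le S$.
\end{definition}

The second half of Winkel's result \cite[Theorem 1.4]{Win} is that the two constructions agree. The normalisations are recalled in Sections \ref{sec:B} and \ref{sec:S}.

\begin{theorem}\label{thm:skewer}
Let $X$ be stable of index $1+\alpha$, with $\BESQ(-2\alpha)$ spindles, and let $S$ be the inverse local time of $X$ at $0$, evaluated at $v$. If $u=2^{d-1}v$, then the skewers at levels $y\ge0$ have the same joint distribution as $(\beta^y,y\ge0)$.
\end{theorem}

In \cite{Win}, Theorem \ref{thm:skewer} is proved first, and Theorem \ref{thm:diffusion} is then read off from the main results of \cite{IPPA}. Most of the work lies in those results. Their continuity part rests on sorting the jumps of $X$ into piles with summable H\"older constants, which in turn needs a uniform approximation of stable local times \cite{Paper0}. Their Markov part rests on an excursion theory for the marked process, with a mid-spindle Markov property and a disintegration of the marked It\^o measure. Buckland \cite{Buck} treats more general spindles, and bounds increments between levels by means of marked excursions. A\"id\'ekon, Shi and Wang \cite{ASW} recover the same evolutions from coupled squared Bessel flows.

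The purpose of this note is to prove both theorems without any of this machinery. There are three observations.
\begin{itemize}
\item The vector of all spindle widths at level $y$ satisfies Kolmogorov's criterion in $\ell^1$. As each coordinate is already continuous, this gives continuity at all levels, with no change of version.
\item The pair $(R,H)$ is always in the same state, $(0,y)$, when it comes down to level $y$. So the ordinary strong Markov property separates the path below $y$ from the pieces above $y$, and keeps those pieces in order.
\item Optional stopping for $B$ shows that a block of mass $b$ contributes expected mass at most $b$ to any higher level. This one bound controls all small blocks.
\end{itemize}

Several ingredients are borrowed. The time change of Section \ref{sec:id} appears in \cite{Ber90b}. Applying it excursion by excursion, and matching local times by counting deep excursions, follows \cite{Win}. Clades, crossing times with mass above a threshold, and continuity in the initial state are all used in \cite{IPPA}, and the unordered branching property is Bertoin's \cite{Ber90b}. Our moment recursion is a form of Kac's formula \cite{FP}.

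Sections \ref{sec:B} and \ref{sec:S} set up the two constructions and list the facts that we quote. Section \ref{sec:id} proves Theorem \ref{thm:skewer}, and Section \ref{sec:diff} proves Theorem \ref{thm:diffusion}. Section \ref{sec:further} contains some further remarks.

\section{Bertoin's decomposition of Bessel processes \cite{Ber90a,Ber90b}}\label{sec:B}

\noindent Under $\PP_b$, $b\ge0$, let $R$ be a Bessel process of dimension $d$ that starts from $b/2$ and reflects instantaneously at $0$. Write its occupation densities as $a^{d-1}L^a(t)$, with $L$ jointly continuous on $[0,\infty)^2$. Bertoin's drift term is
\[
 H(t)=\frac12\int_0^\infty a^{d-2}\big(L^a(t)-L^0(t)\big)\,da.
\]
From \cite{Ber90a} we need only the following, which make up the setting of the theorems.
\begin{itemize}
\item[(B1)] $H$ is a continuous additive functional of $R$, with $dH=dt/2R$ on $\{R>0\}$, and $B=R+\alpha H$ is a Brownian motion. Hence $(R,H)$ is a continuous strong Markov process, homogeneous under shifts of $H$.
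\item[(B2)] For $c>0$, the process $(cR(t/c^2),cH(t/c^2),c^{1+\alpha}L^0(t/c^2))$ under $\PP_b$ is distributed as $(R,H,L^0)$ under $\PP_{cb}$.
\item[(B3)] The state $(0,0)$ is regular and recurrent for $(R,H)$. Its local time $\ell$ is normalised so that excursions in which $H$ passes below $-x$ occur at rate $x^{-\alpha}$ \cite[Lemma 3.3]{Ber90a}.
\end{itemize}
Theorem \ref{thm:diffusion} concerns $\PP_0$ and $T=\inf\{t\colon\ell(t)>u\}$.

\section{Spindles, scaffolding and skewers \cite{IPPA,IPPB}}\label{sec:S}

\noindent Let $X$ be the spectrally positive stable process with $\EE e^{-cX(s)}=e^{s\psi(c)}$, where $\psi(c)=c^{1+\alpha}/(2^\alpha\Gamma(1+\alpha))$. Its L\'evy measure $\Pi(dz)$ is a multiple of $z^{-2-\alpha}dz$. Let $\phi$ be a $\BESQ(4+2\alpha)$ bridge from $0$ to $0$ of length $1$, extended by zero to $\RR$, and put
\[
 \nu=\int_0^\infty\PP\big(z\phi(\cdot/z)\in\cdot\,\big)\,\Pi(dz).
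\]
We write $\zeta(f)$ for the duration of a spindle $f$. Then $N$ is a Poisson random measure with intensity $\mathrm{Leb}\otimes\nu$, and $X$ is the compensated sum of the $\zeta(f_s)$. We use four classical facts.
\begin{itemize}
\item[(S1)] $\nu$ is an excursion measure of $\BESQ(-2\alpha)$ \cite[Section 3 and (5.8)]{PY}. That is, if $\eta_a$ is the hitting time of $a>0$, then $0<\nu(\eta_a<\infty)<\infty$, and given $\eta_a<\infty$, the process $f(\eta_a+\cdot)$ is a $\BESQ_a(-2\alpha)$ absorbed at $0$.

\item[(S2)] $\EE|\phi(x+h)-\phi(x)|^k\le C_k\min(1,h^{k/2})$ for $x\in\RR$, $h>0$ and $k\ge1$. Indeed, $\phi(x)=(1-x)^2\xi(x/(1-x))$ for a $\BESQ_0(4+2\alpha)$ process $\xi$, and $\phi$ is reversible \cite[Exercises XI.(3.6)--(3.7)]{RY}. The Burkholder--Davis--Gundy inequality gives the bound on $[0,1/2]$, and reversal gives it on $[1/2,1]$.

\item[(S3)] $X$ is point recurrent, and $X(s)$ has a density bounded by $Cs^{-1/(1+\alpha)}$. For fixed $s$, the process $(X(s)-X((s-r)-),r\le s)$ is distributed as $(X(r),r\le s)$. The closed range of the running supremum of $X$ is that of a stable subordinator, hence Lebesgue-null \cite[Chapters II and VIII]{BerLevy}.

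\item[(S4)] Let $\ell_X$ be the occupation density of $X$ at $0$. Relative to $\ell_X$, excursions of $X$ that pass below $-x$ occur at rate $(2x)^{-\alpha}$. Indeed, the reciprocal of this rate is the mean local time accrued before hitting $-x$. This mean is $W(x)$, where the scale function $W$ has Laplace transform $1/\psi$ \cite[Section 8.4]{Kyp}, and here $W(x)=(2x)^\alpha$.
\end{itemize}
Theorem \ref{thm:skewer} concerns $S=\inf\{s\colon\ell_X(s)>v\}$.

Both \eqref{eq:beta} and the skewer have the following form. Given a summable family $a=(a_i)$ of non-negative numbers, indexed by a countable totally ordered set, let $[a]$ consist of the non-empty intervals $(\sum_{j<i}a_j,\sum_{j\le i}a_j)$. The set $G$ of $[a]$ consists of the sums of $a$ over initial segments of the index set. Comparing sums over the same segment gives
\begin{equation}\label{eq:l1}
 d_H([a],[a'])\le\sum_i|a_i-a_i'|.
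\end{equation}
In particular, deleting blocks and closing the gaps moves a partition by at most the deleted mass. The \emph{concatenation} of an ordered family of partitions is obtained by listing all their block masses in order and applying $[\,\cdot\,]$. Concatenation of finitely many partitions is continuous, as is multiplication by a positive scalar.

\section{Construction of $(N,X)$ from $(R,H)$}\label{sec:id}

\noindent Work under $\PP_0$, and let $\tau$ be the right-continuous inverse of a constant multiple of $L^0$. On each excursion interval of $R$, the process $H$ is continuous and strictly increasing. So whenever $\tau(s-)<\tau(s)$, we can define a spindle by
\begin{equation}\label{eq:spindle}
 f_s\big(H(t)-H(\tau(s-))\big)=2R(t),\qquad\tau(s-)\le t\le\tau(s).
\end{equation}

\begin{proposition}\label{prop:id}
For a suitable multiple of $L^0$, the pair $(\sum_s\delta_{(s,f_s)},H\circ\tau)$ is distributed as $(N,X)$.
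\end{proposition}

\begin{proof}
While $R$ is positive, (B1) gives
\begin{equation}\label{eq:clock}
 d(2R)=-2\alpha\,dH+2\,dB,\qquad d\langle2B\rangle=4\,dt=4\,(2R)\,dH.
\end{equation}
So under $\PP_a$, $a>0$, the process $2R$ run on the clock $H$ is a $\BESQ_a(-2\alpha)$ until it hits $0$. The $f_s$ are images of the excursions of $R$ under a fixed map, so they form a Poisson random measure with some intensity $\mathrm{Leb}\otimes\nu'$. By the strong Markov property of the It\^o measure of $R$ at the hitting time of $a/2$, the measure $\nu'$ also satisfies (S1).

Property (S1) determines a measure up to a constant. Indeed, for $a<a'$, the ratio of the masses of $\{\eta_{a'}<\infty\}$ and $\{\eta_a<\infty\}$ is the probability that $\BESQ_a(-2\alpha)$ reaches $a'$. Hence we can choose the multiple of $L^0$ so that $\nu'(\eta_a<\infty)=\nu(\eta_a<\infty)$ for all $a$. On $\{\eta_{a'}<\infty\}$, the path $f(\eta_a+\cdot)$ then has the same law under $\nu$ and $\nu'$ for every $a<a'$. It converges uniformly to $f$ as $a\downarrow0$. Letting also $a'\downarrow0$ gives $\nu'=\nu$.

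Finally, $H\circ\tau$ is a L\'evy process by (B1), and it is strictly stable of index $1+\alpha$ by (B2). It is therefore the compensated sum of its jumps, which are the $\zeta(f_s)$.
\end{proof}

From now on, $(N,X)$ denotes this pair.

\begin{proof}[Proof of Theorem \ref{thm:skewer}]
During an excursion of $R$, the process $H$ passes level $y$ at most once, and at that time $2R=f_s(y-X(s-))$ by \eqref{eq:spindle}. So $\lambda^y(\tau(s))$ and $M^y(s)$ are sums of the same terms in the same order. (Proposition \ref{prop:cont} will show that they are finite for all $y$.) It remains to check that $T=\tau(S)$.

Almost surely no jump of $X$ starts or ends at $0$. Hence $\tau$ matches the excursions of $X$ away from $0$ with those of $(R,H)$ away from $(0,0)$. It preserves their depths, because $H$ increases on each $[\tau(s-),\tau(s)]$. Let $n_x(s)$ count the excursions completed by $X$ before time $s$ that pass below $-x$. By (B3), (S4) and the law of large numbers for Poisson processes, almost surely for all $s$,
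\[
 \ell(\tau(s))=\lim_{x\downarrow0}x^\alpha n_x(s),\qquad
 \ell_X(s)=\lim_{x\downarrow0}(2x)^\alpha n_x(s).
\]
Thus $\ell\circ\tau=2^{-\alpha}\ell_X$, and $T=\tau(S)$ when $u=2^{-\alpha}v=2^{d-1}v$.
\end{proof}

\section{Path continuity and the strong Markov property}\label{sec:diff}

\begin{proposition}\label{prop:cont}
Almost surely, for every $s_0<\infty$, the vector of widths
\[
 g(y)=\big(f_s(y-X(s-))\big)_{s\le s_0},\qquad y\in\RR,
\]
indexed by the jump times of $X$, is a continuous $\ell^1$-valued function of $y$.
\end{proposition}

\begin{proof}
It suffices to treat a fixed $s_0$. We may omit the finitely many spindles with $\zeta>1$, since each is continuous. Fix $\theta\in(0,1/2]$ with $\theta<1-\alpha$. For $y\in\RR$ and $h>0$, let
\[
 F(x,f)=|f(y+h-x)-f(y-x)|\,1\{\zeta(f)\le1\},\qquad
 A_w=\sum_{s\le s_0}F(w+X(s-),f_s),
\]
so that $A_0=\|g(y+h)-g(y)\|_1$. The constants below do not depend on $y$ or $h$.

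For a spindle of duration $z$, the function $F(\cdot,f)$ vanishes outside two fixed intervals of length $z$. By (S2), its $k$th moment at any point is at most $C_k(z^{1-\theta}h^\theta)^k$. Since $k(1-\theta)>\alpha$ for all $k\ge1$,
\begin{equation}\label{eq:one}
 \iint F(x,f)^k\,\nu(df)\,dx\le C_k'h^{k\theta}\int_0^1z^{k(1-\theta)-1-\alpha}\,dz\le C_k''h^{k\theta}.
\end{equation}

Let $m_p=\sup_w\EE A_w^p$ for integers $p\ge0$. Expand $A_w^p$, and group the terms according to the earliest time $s$ that occurs in them and its multiplicity $k$:
\[
 A_w^p=\sum_{k=1}^p\binom pk\sum_{s\le s_0}F(w+X(s-),f_s)^k
 \Big(\sum_{s<r\le s_0}F(w+X(r-),f_r)\Big)^{p-k}.
\]
By the strong Markov property at the jump time $s$, the last factor has conditional expectation at most $m_{p-k}$. By (S3), the expected occupation measure of $X$ on $[0,s_0]$ has a bounded density. The compensation formula therefore gives
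\[
 m_p\le C\sum_{k=1}^p\binom pk m_{p-k}\iint F(x,f)^k\,\nu(df)\,dx.
\]
Induction from $m_0=1$, using \eqref{eq:one}, yields
\begin{equation}\label{eq:kolm}
 \EE\|g(y+h)-g(y)\|_1^p\le c_p\,h^{p\theta}\qquad\text{for all }p\ge1.
\end{equation}

List the jumps by decreasing size, so that $g(y)$ is a sequence. As $g$ vanishes below $\inf_{[0,s_0]}X$, \eqref{eq:kolm} shows that $g(y)\in\ell^1$ almost surely for each $y$. Taking $p>1/\theta$, Kolmogorov's criterion \cite[Theorem I.(2.1)]{RY} provides a continuous $\ell^1$-valued modification of $g$. Almost surely it agrees with $g$ at all rational levels. Every coordinate of either process is continuous, so the two agree at all levels.
\end{proof}

By \eqref{eq:l1} and Section \ref{sec:id}, the process $(\beta^y)$ is well defined and continuous under $\PP_0$.

Under $\PP_b$ with $b>0$, we take instead $T=\inf\{t>0\colon H(t)=0\}$, and call the path of $(R,H)$ on $[0,T]$ a \emph{clade of initial mass $b$}. By \eqref{eq:clock}, the path traces one $\BESQ_b(-2\alpha)$ spindle and then continues as a copy of the $\PP_0$-process, shifted up by the duration of that spindle. Hence $T<\infty$, and \eqref{eq:beta} again defines a continuous process, now starting from $\{(0,b)\}$. Denote its law by $Q_b$. By (B2),
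\begin{equation}\label{eq:scale}
 (\gamma^y,y\ge0)\sim Q_1\quad\Longrightarrow\quad(b\gamma^{y/b},y\ge0)\sim Q_b.
\end{equation}
Since $H$ is strictly increasing while $R>0$, it can only come down to a level when $R=0$. In particular $R(T)=0$. The next lemma is a counterpart for upward passages.

\begin{lemma}\label{lem:creep}
Let $b\ge0$ and $y>0$. Then $\PP_b$-almost surely, every component of $\{t\colon H(t)>y\}$ begins at a time when $R>0$.
\end{lemma}

\begin{proof}
First let $b=0$. Call a level $y\in\RR$ bad if such a component begins at a time when $(R,H)=(0,y)$. This time is of the form $\tau(r-)$ or $\tau(r)$. So, apart from the countably many pre-jump levels of $X$, a bad level equals $\inf_{[r,s]}X$ for some $r$ and some rational $s>r$. For fixed $s$, time reversal places the numbers $X(s)-\inf_{[r,s]}X$, $r\le s$, in the closed range of the supremum of a copy of $X$. By (S3), the bad levels thus form a null set. By Fubini's theorem and (B2), each fixed $y\ne0$ is almost surely not bad.

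For $b>0$, restart the process at the first zero of $R$. The value of $H$ at that time is the absorption time of a $\BESQ_b(-2\alpha)$, which has a density, and so almost surely differs from $y$.
\end{proof}

Let $\cF^y=\sigma(\beta^x,0\le x\le y)$. For $y,\eps>0$, let $\sigma_1<\sigma_2<\cdots$ be the times at which $H=y$ and $2R\ge\eps$, and put
\[
 b_k=2R(\sigma_k),\qquad\rho_k=\inf\{t>\sigma_k\colon H(t)=y\},\qquad K=\#\{k\colon\sigma_k<T\}.
\]
The $\sigma_k$ and $\rho_k$ are stopping times, finite by recurrence. They do not accumulate, because $R$ is continuous and $R(\rho_k)=0$. Note that $b_1,\ldots,b_K$ are the block masses of $\beta^y$ that are at least $\eps$, read from left to right.

\begin{lemma}\label{lem:cut}
Let $b\ge0$ and $y,\eps>0$.
\begin{enumerate}
\item[(i)] Under $\PP_b$, given $\cF^y$, the paths of $(R,H-y)$ on $[\sigma_k,\rho_k]$, $k\le K$, are independent clades of initial masses $b_k$.
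\item[(ii)] If $b>0$, then $\EE_b\|\beta^y\|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\rho_0=0$. Let $\omega_k$ be the path of $(R,H)$ on $[\rho_{k-1},\sigma_k]$ and $\omega_k'$ the path of $(R,H-y)$ on $[\sigma_k,\rho_k]$, both shifted to start at time $0$. At each $\rho_k$, $k\ge1$, the process is in the deterministic state $(0,y)$. So the pairs $(\omega_k,\omega_k')$ are independent, by the strong Markov property. The same property at $\sigma_k$ shows that, given $\omega_k$, the path $\omega_k'$ is a clade of initial mass $b_k$. Hence, given all the $\omega_k$, the $\omega_k'$ are independent clades of initial masses $b_k$.

On $(\sigma_k,\rho_k)$ we have $H>y$. Deleting these intervals thus removes no visit to a level $x\le y$ and no local time at $(0,0)$. Therefore $(\beta^x,x\le y)$ is a function of the $\omega_k$, and (i) follows.

(ii) Let $B^*$ be $B$ stopped at $T$, with its increments over the intervals $[\sigma_k,\rho_k]$ removed. This is a continuous local martingale starting from $b/2$, and it is constant on those intervals. Since $B=R+\alpha H$, we have $B(\sigma_k)-B(\rho_k)=b_k/2$. So at all other times $t\le T$,
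\[
 B^*(t)=R(t)+\alpha H(t)+\frac12\sum_{k\colon\rho_k\le t}b_k\ \ge\ 0.
\]
Hence $B^*$ is a non-negative supermartingale, and $\EE_b[b_1+\cdots+b_K]=2\EE_bB^*(T)\le b$. Now let $\eps\downarrow0$.
\end{proof}

We can now define the transition kernels. For $\beta\in\IH$, take independent $\gamma_V\sim Q_{|V|}$, $V\in\beta$. Let $\Gamma_\beta^z$ be the concatenation of the $\gamma_V^z$ in the order of $\beta$, and let $\kappa_z(\beta,\cdot)$ be its law. This makes sense because, by Lemma \ref{lem:cut}(ii), the total mass has mean at most $\|\beta\|$.

From now on, $\Phi$ is a bounded $1$-Lipschitz function on $\IH$. Such functions determine both laws and weak convergence. If $\beta'$ is obtained from $\beta$ by deleting blocks and closing the gaps, we can use the same $\gamma_V$ for both partitions. Then \eqref{eq:l1} and Lemma \ref{lem:cut}(ii) give
\begin{equation}\label{eq:delete}
 |\kappa_z\Phi(\beta)-\kappa_z\Phi(\beta')|\le\|\beta\|-\|\beta'\|.
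\end{equation}

\begin{lemma}\label{lem:feller}
For each $z\ge0$, the function $\kappa_z\Phi$ is continuous on $(\IH,d_H)$.
\end{lemma}

\begin{proof}
Let $\beta_n\to\beta$ and $\eps>0$. Choose finitely many blocks of $\beta$ whose masses $a_1,\ldots,a_m$, in order, sum to more than $\|\beta\|-\eps$. Hausdorff convergence gives $\|\beta_n\|\to\|\beta\|$, and provides blocks of $\beta_n$, in the same order, with masses $a_{n,j}\to a_j$. For independent $\gamma_1,\ldots,\gamma_m\sim Q_1$, path continuity gives
\[
 a_{n,j}\,\gamma_j^{z/a_{n,j}}\longrightarrow a_j\,\gamma_j^{z/a_j}\qquad\text{almost surely.}
\]
By \eqref{eq:scale}, it follows that $\kappa_z\Phi([a_{n,1},\ldots,a_{n,m}])\to\kappa_z\Phi([a_1,\ldots,a_m])$. Two applications of \eqref{eq:delete} now give $\limsup_n|\kappa_z\Phi(\beta_n)-\kappa_z\Phi(\beta)|\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
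Continuity of the paths and of the kernels has been shown.

\emph{Markov property.} Let $b\ge0$ and $y,z>0$. Let $\beta_\eps^{y+z}$ retain those blocks of $\beta^{y+z}$ that arise during the intervals $[\sigma_k,\rho_k]$, $k\le K$. By Lemma \ref{lem:cut}(i),
\[
 \EE_b\big[\Phi(\beta_\eps^{y+z})\,\big|\,\cF^y\big]=\kappa_z\Phi([b_1,\ldots,b_K]).
\]
By Lemma \ref{lem:creep}, each block of $\beta^{y+z}$ is retained once $\eps$ is small enough. So $\beta_\eps^{y+z}\to\beta^{y+z}$ as $\eps\downarrow0$, by \eqref{eq:l1}. Using \eqref{eq:delete} on the right-hand side, we obtain
\begin{equation}\label{eq:markov}
 \EE_b\big[\Phi(\beta^{y+z})\,\big|\,\cF^y\big]=\kappa_z\Phi(\beta^y).
\end{equation}

\emph{Strong Markov property.} Let $Y\ge0$ be a stopping time of $(\cF^{y+})$, and let $E\in\cF^{Y+}$ be contained in $\{Y<\infty\}$. Put $Y_n=2^{-n}(\lfloor2^nY\rfloor+1)>0$. Summing \eqref{eq:markov} over the values of $Y_n$ gives
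\[
 \EE_b[\Phi(\beta^{Y_n+z});E]=\EE_b[\kappa_z\Phi(\beta^{Y_n});E].
\]
By path continuity and Lemma \ref{lem:feller}, we may let $n\to\infty$ and replace $Y_n$ by $Y$. With $b=0$, this shows that \eqref{eq:beta} is a diffusion.

\emph{Arbitrary initial states.} Let $\beta\in\IH$, so that $\Gamma_\beta^0=\beta$. By the case $b>0$, each $\gamma_V$ is Markov with kernels $\kappa_z$. The $\gamma_V$ are independent and $\kappa_z$ acts independently on blocks, so $\Gamma_\beta$ is also Markov with kernels $\kappa_z$. In particular, these kernels form a semigroup on $\IH$. By Lemma \ref{lem:cut}(ii), each $y\mapsto\|\gamma_V^y\|$ is a continuous non-negative supermartingale. The maximal inequality and monotone convergence give, for any set $\mathcal V$ of blocks of $\beta$,
\[
 \PP\Big(\sup_{y\ge0}\sum_{V\in\mathcal V}\|\gamma_V^y\|>\eps\Big)\le\frac1\eps\sum_{V\in\mathcal V}|V|.
\]
By \eqref{eq:l1}, $\Gamma_\beta$ is therefore almost surely a uniform limit of concatenations of finitely many $\gamma_V$. So it has continuous paths, and the previous paragraph applies to it.
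\end{proof}

\section{Further remarks}\label{sec:further}

\noindent Letting $p\to\infty$ in \eqref{eq:kolm}, and using (S2) for the omitted spindles, shows that the vector of widths is locally H\"older in $\ell^1$ of every order below $\min(1/2,1-\alpha)$. Estimates of this kind are obtained in \cite{Paper0} for the total mass and in \cite{FRSW} for a measure-valued process, in both cases by sorting jumps into piles.

By Proposition \ref{prop:id}, the laws $Q_b$ are those of the skewer processes of the clades of \cite{IPPA}. So $(\kappa_z)$ is the type-1 semigroup of \cite{IPPB}. Those papers prove more about it than Theorems \ref{thm:diffusion} and \ref{thm:skewer} assert, including continuity in a finer metric that records diversity, and an explicit formula for $\kappa_z$. We have neither used nor reproved those results. Nor did we need the Ray--Knight theorem of \cite{Ber90a}, by which the total mass is a $\BESQ(0)$: the inequality of Lemma \ref{lem:cut}(ii) was enough.

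\end{document}
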